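\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Lacunarity Transitions in Smooth Random Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles carried by a compressible random flow leave voids. For a piecewise
linear model, Cucurull, Pradas and Wilkinson argued that the void size falls as
a power of the number $M$ of particles, with an exponent that vanishes at a
lacunarity transition. We treat this problem rigorously for smooth,
statistically homogeneous, non-degenerate random maps in any dimension
$d\ge2$. When the Kaplan--Yorke dimension exceeds $d-1$, the distance to the
nearest particle scales as $M^{-\gamma}$, where $\gamma$ is an explicit
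function of the backward Lyapunov exponents, and we find the limit law of its
logarithm. Below that threshold the formula fails. In two dimensions we
determine $\gamma$ in every case, and we find a second kind of lacunarity
transition, at which $\gamma$ jumps to zero.
\end{abstract}

\section{Introduction}

Tracers on the surface of a stirred liquid gather along filaments, between
which lie nearly empty regions \cite{SO,Lar}. The filaments are described by
the dimension of the particle distribution, which for non-degenerate random
maps is given by the Kaplan--Yorke formula \cite{LY}. That dimension refers to
the neighbourhood of a typical particle. To describe the voids we must instead
choose a typical point of space, and ask for its distance $\epsilon_M$ from
the nearest of $M$ particles.

Cucurull, Pradas and Wilkinson \cite{CPW} studied this question for a random
bakers' map, the \emph{strudel model}, in which voids are strips. By
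approximating the growth of a pre-image by a Wiener process, they predicted a
power law for the width of a strip. Its exponent vanishes with the largest
Lyapunov exponent of the inverse map, and beyond this \emph{lacunarity
transition} the voids never fill. They sketched how the pre-image of a ball
should behave in a smooth flow, and left that case open.

Two other works are close to ours. Bec, Gaw\c{e}dzki and Horvai \cite{BGH}
derived a heuristic relation for the moments of the mass in a small disc.
Differentiating it formally at order $-1$ gives the two-dimensional case of
the exponent (\ref{gamma}) below. Dimitroff and Scheutzow \cite{DS} proved that
open sets keep a positive volume under certain isotropic Brownian flows. We
borrow their idea of estimating second moments on thin tubes. Their hypothesis
amounts to a correlation dimension above $d-1$, and they do not determine how
the mass of a ball depends on its radius.

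Here we consider smooth random maps of a $d$-dimensional torus, with forward
Lyapunov exponents $\lambda_i$ and backward exponents $\bl_i$. Put
\begin{equation}\label{gamma}
\Sigma=\sum_{i=1}^{d-1}\lambda_i,\qquad
\kappa=-\sum_{i=1}^d\bl_i,\qquad
\gamma=\frac{\bl_1}{d\bl_1+\kappa}.
\end{equation}
The condition $\Sigma>0$ says that the Kaplan--Yorke dimension exceeds $d-1$.
Under this condition, and for $\bl_1\ge0$, we determine the mass of a small
ball to within a factor of order one. We deduce that
$\langle\ln\epsilon_M\rangle=-\gamma\ln M+o(\ln M)$, with Gaussian fluctuations
for $\bl_1>0$ and a half-Gaussian law at $\bl_1=0$. The threshold is sharp: if
$\Sigma<0<\bl_1$, the voids are larger by a power of $M$. In two dimensions the
power law holds with a positive exponent exactly when \emph{both} $\lambda_1$
and $\bl_1$ are positive. This allows a discontinuous transition, which cannot
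occur in the strudel model.

Section~\ref{s2} defines the model and controls the pre-images of a ball.
Section~\ref{s3} obtains the distribution of void sizes, section~\ref{s4}
treats the transitions, and section~\ref{s5} lists what remains open. The
appendices prove three auxiliary facts, and also prove the power law and the
transition predicted in \cite{CPW} for the strudel model itself.

\section{Random map model}\label{s2}

\subsection{Definition of model}

Let $\T=\mathbb{R}^d/\mathbb{Z}^d$, with $d\ge2$. We write $|\cdot|$ for both
length and volume, $B_r$ for the open ball of radius $r$ about the origin, and
$\langle\cdot\rangle$ for expectation. The constants $c,C>0$ may change from
line to line, and $O_P(1)$ denotes a tight family of random variables. Let $f$
be a random $C^2$ diffeomorphism of $\T$, with inverse $g$. Throughout we assume
the following, for some constant $K\ge2$.
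\begin{itemize}
\item[(H1)] For all $\phi,\phi'\in\T$, the map $x\mapsto f(x+\phi)+\phi'$ has
the same law as $f$.
\item[(H2)] The first and second derivatives of $f$ and $g$ have norm at
most $K$.
\item[(H3)] The matrix $Df(0)$ has a probability density. For $z\ne0$, the
separation $f(z)-f(0)$ has a density $q(z,w)$, continuous in $(z,w)$, with
$q(z,w)\le K|z|^{-d}$.
\end{itemize}
By (H1), $f(x)$ is uniformly distributed and independent of the recentred map
$w\mapsto f(x+w)-f(x)$, whose law does not depend on $x$. The same is true of
$g$. A map which is homogeneous in the usual sense ($\phi'=-\phi$) acquires (H1)
if we follow it by an independent uniform translation, and this does not alter
the law of the particle distribution.

Arbitrarily weak noise enforces (H3). For small $\eta>0$, define a map $k$ by
\begin{equation}\label{noise}
k_i(x)=x_i+\eta\sum_{j=1}^d c_{ij}\cdot(\cos2\pi x_j,\sin2\pi x_j),
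\end{equation}
where the $c_{ij}\in\mathbb{R}^2$ are independent, with a common smooth,
radial, compactly supported density. Then $Dk(0)$ has a density. The components
of $k(z)-k(0)-z$ are independent, each distributed as
$2\eta\sum_j\zeta_j|\sin\pi z_j|$ for independent $\zeta_j$ with a smooth
density, so $k$ satisfies (H3). If $f_0$ is independent of $k$ and satisfies
(H1) and (H2), a change of variables shows that $f_0\circ k$ satisfies all
three hypotheses.

Let $f_1,f_2,\ldots$ be independent copies of $f$, with $f_1$ acting most
recently. Write $g_n=f_n^{-1}$ and $G_n=g_n\circ\cdots\circ g_1$, and let $\F_n$
be the $\sigma$-field of $f_1,\ldots,f_n$. A particle placed uniformly $n$ steps
ago now has distribution $\mu_n(\Omega)=|G_n(\Omega)|$. This is a martingale,
so $\mu_n$ converges weakly, almost surely, to a random probability measure
$\mu$ \cite{LJ}. The law of $\mu$ is translation invariant. If $\mu^{(n)}$ is
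the copy of $\mu$ built from $f_{n+1},f_{n+2},\ldots$, then
\begin{equation}\label{mart}
\mu(\Omega)=\mu^{(n)}(G_n(\Omega)),\qquad
\langle\mu(\Omega)\,|\,\F_n\rangle=|G_n(\Omega)|,
\end{equation}
and the same holds at finite stopping times. Take $M$ independent samples from
$\mu$, and let $\epsilon_M$ be the distance from the origin to the nearest one.
Then
\begin{equation}\label{void}
P(\epsilon_M\ge r)=\langle(1-\mu(B_r))^M\rangle .
\end{equation}

\subsection{Pre-images}

The matrices $a_n=Dg_n(G_{n-1}(0))$ are independent and identically
distributed. Their law is that of $Df(0)^{-1}$ weighted by $|\det Df(0)|$, so it
has a density. The $\bl_i$ are their Lyapunov exponents, and the $\lambda_i$
are those of independent copies of $Df(0)$, both in decreasing order. Each
determinant has mean modulus one and is not constant in modulus, so Jensen's
inequality gives $\kappa>0$ and $\sum_i\lambda_i<0$.

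Put $A_{n,k}=a_n\cdots a_{k+1}$ and $A_n=A_{n,0}$. Fix a unit vector $v_0$, let
$v_n$ be the unit vector along $A_nv_0$, and define
\[
S_n=\ln|A_nv_0|,\qquad J_n=|\det A_n|,\qquad \tau(L)=\min\{n:S_n\ge L\}.
\]
The following facts are derived from the standard theory of random matrices in
appendix~A.

\begin{lemma}\label{mat}
The exponents $\bl_i$ are distinct. There is $\theta\in(0,1]$ such that:

(i) For some $\theta$-H\"older function $\psi$ of direction,
$Y_n=S_n+\psi(v_n)-n\bl_1$ is a martingale with bounded increments. For $s>0$
and any $t$, the martingale $sY_n+t(\ln J_n+n\kappa)$ has conditional variances
bounded away from zero, and obeys the functional central limit theorem.

(ii) $R=\sup_{n\ge0}\|A_n\|e^{-S_n}$ satisfies $\langle R^\theta\rangle\le C$,
uniformly in $v_0$.

(iii) If $\bl_1\ge0$, then $\tau(L)<\infty$, and $\tau(L+b)-\tau(L)=O_P(1)$ for
each fixed $b$.
\end{lemma}

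We can now show that linearisation is accurate until the pre-image of a ball
has a length of order one.

\begin{lemma}\label{lin}
Let $\bl_1\ge0$. There are random variables $H_L$, tight uniformly in $L>0$
and $v_0$, with the following property. If $\delta H_L\le1/2$, then for all
$n\le\tau(L)$ and $|y|\le\delta e^{-L}$,
\begin{eqnarray}
\|DG_n(y)-A_n\|\le\delta H_Le^{S_n},\qquad \|DG_n(y)\|\le H_Le^{S_n},
\label{lin1}\\
J_n/2\le|\det DG_n(y)|\le2J_n.\label{lin2}
\end{eqnarray}
If $\bl_1<0$, the same holds for all $n$, with $L=0$ and a finite $H_0$.
\end{lemma}

\pf Define
\[
R_k=\sup_{n\ge k}\|A_{n,k}\|e^{S_k-S_n},\qquad
Q_L=\sum_{k<\tau(L)}R_ke^{S_k-L}.
\]
Lemma~\ref{mat}(ii) gives $\langle R_k^\theta|\F_k\rangle\le C$. By
lemma~\ref{mat}(i), $Z_k=\exp[\theta(S_k+\psi(v_k))]$ obeys
$\langle Z_{k+1}|\F_k\rangle\ge(1+c)Z_k$. Optional stopping then gives
$\langle\sum_{k<\tau(L)}Z_k\rangle\le Ce^{\theta L}$, and so
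$\langle Q_L^\theta\rangle\le C$. Hence $H_L=CR_0^2Q_L$ is tight. Since
$Q_L\ge1/K$, we may choose $C$ so that $H_L\ge2R_0$.

Let $r=\delta e^{-L}$ and $b_j=Dg_j(G_{j-1}(y))$. Then
\[
DG_n(y)-A_n=\sum_{j<n}A_{n,j+1}(b_{j+1}-a_{j+1})DG_j(y).
\]
Suppose inductively that $\|DG_j(y)\|\le2R_0e^{S_j}$ for all $j<n$ and
$|y|\le r$. Then $|G_j(y)-G_j(0)|\le2R_0re^{S_j}$, and
$\|b_{j+1}-a_{j+1}\|$ is at most $K$ times this. Also
$\|A_{n,j+1}\|\le KR_je^{S_n-S_j}$. The sum therefore has norm at most
$4K^2R_0^2\delta Q_Le^{S_n}\le\delta H_Le^{S_n}$. As
$\|A_n\|\le R_0e^{S_n}$ and $R_0\ge1$, this closes the induction and proves
(\ref{lin1}). The function $\ln|\det Dg|$ is Lipschitz, so $\ln|\det DG_n(y)|$
differs from $\ln J_n$ by at most $CR_0\delta Q_L$. This is at most $1/2$ when
the constant in $H_L$ is large enough, which proves (\ref{lin2}).

If $\bl_1<0$, replace $Q_L$ by $\sum_{k\ge0}R_ke^{S_k}$. This is finite, because
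$e^{S_k}$ decays exponentially and $R_k$ grows subexponentially. \eop

\section{Distribution of void sizes}\label{s3}

\subsection{Mass of a filament}

Once a pre-image has become long and thin, its volume should change only by a
further factor of order one. This is where $\Sigma$ enters. As in Marstrand's
slicing theorem \cite{Mar}, a measure must have dimension above $d-1$ if it is
to meet typical curves. We use the following form of the lower bound on the
dimension in \cite{LY}. A direct proof is given in appendix~B.

\begin{lemma}\label{pot}
If $\Sigma>0$, then almost surely $U(x)=\int|x-y|^{1-d}\mu({\rm d}y)$ is finite
for $\mu$-almost every $x$.
\end{lemma}

Call a Borel set $\Omega$ of positive volume a \emph{$b$-filament} if every
ball of radius $t$ contains at most a fraction $bt$ of its volume, for all
$t>0$. No lower bound is placed on its thickness.

\begin{lemma}\label{fil}
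Let $\Sigma>0$ and fix $b$. Put $W=\mu(\Omega)/|\Omega|$ and
$W_N=\mu_N(\Omega)/|\Omega|$. Then $\langle|W-W_N|\rangle\to0$ as
$N\to\infty$, uniformly over $b$-filaments $\Omega$. There are $c_b>0$ and $N_0$
such that $P(W_N\ge1/2)\ge c_b$ for every $b$-filament and every $N\ge N_0$.
\end{lemma}

\pf Let $\nu$ be the restriction of $\mu^{(1)}$ to the set where its potential
$U$ is at most $T$, and let $\nu_N=\langle\nu|\F_N\rangle$. Both are independent
of $f_1$. Put $V=\nu(g_1\Omega)/|\Omega|$ and
$V_N=\langle V|\F_N\rangle=\nu_N(g_1\Omega)/|\Omega|$. Since $f_1(x)$ is uniform,
\[
\langle|W_N-V_N|\rangle\le\langle W-V\rangle=\langle1-\nu(\T)\rangle .
\]
By lemma~\ref{pot} this is small for large $T$, whatever the set $\Omega$. It
therefore suffices to treat $V-V_N$ for fixed $T$.

For $z\ne0$ define
\[
k_\Omega(z)=\frac{P(f(0)\in\Omega,\,f(z)\in\Omega)}{|\Omega|^2}
=\int q(z,w)\frac{|\Omega\cap(\Omega-w)|}{|\Omega|^2}\,{\rm d}w.
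\]
The last factor is a probability density in $w$, which gives mass at most $bt$
to $B_t$. Also $q(z,w)=0$ for $|w|>K|z|$. Hence (H3) gives
$k_\Omega(z)\le bK^2|z|^{1-d}$, and shows that the functions $k_\Omega$ are
equicontinuous away from $z=0$.

Let $\rho$ and $\rho_N$ be the expected images of $\nu\otimes\nu$ and
$\nu_N\otimes\nu_N$ under $(x,y)\mapsto y-x$. Then
$\int|z|^{1-d}{\rm d}\rho\le T$, and $\rho_N\to\rho$ weakly by martingale
convergence. For a continuous cutoff $0\le\chi\le1$ which vanishes near zero,
\begin{eqnarray*}
\langle(V-V_N)^2\rangle&=&\langle V^2\rangle-\langle V_N^2\rangle\\
&\le&bK^2\int(1-\chi)|z|^{1-d}{\rm d}\rho+\int\chi k_\Omega\,{\rm d}(\rho-\rho_N).
\end{eqnarray*}
The first term can be made small by the choice of $\chi$. The second then tends
to zero uniformly in $\Omega$, by the Arzel\`a--Ascoli theorem. This proves the
first claim.

Choose $N_0$ so that $\langle|W-W_{N_0}|\rangle\le1/4$. Conditioning gives
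$\langle|W_N-W_{N_0}|\rangle\le1/4$ for $N\ge N_0$. As $W_{N_0}\le K^{dN_0}$,
\[
1=\langle W_N\rangle\le1/2+1/4+K^{dN_0}P(W_N\ge1/2),
\]
which proves the second claim. \eop

\subsection{Mass of a small ball}

\begin{theorem}\label{ball}
If $\Sigma>0$ and $\bl_1\ge0$, then as $L\to\infty$,
\begin{equation}\label{mass}
\ln\mu(B_{e^{-L}})=-dL+\ln J_{\tau(L)}+O_P(1).
\end{equation}
\end{theorem}

\pf Fix $\eta>0$. Choose $\delta<1/(12K)$ so that $P(\delta H_L>1/2)\le\eta$
for all $L$. By lemma~\ref{mat}(iii) and (H2), shifting $L$ by a constant
changes $\ln J_{\tau(L)}$ by $O_P(1)$.

\emph{Upper bound.} Let $\tau'=\tau(L+\ln\delta)$. By (\ref{lin2}), the
pre-image $G_{\tau'}(B_{e^{-L}})$ has volume at most $Ce^{-dL}J_{\tau'}$, except
with probability $\eta$. By (\ref{mart}) and Markov's inequality,
$\mu(B_{e^{-L}})$ exceeds $1/\eta$ times that volume with probability at most
$\eta$.

\emph{Pre-images become filaments.} Let $r=\delta e^{-L}$ and $\tau=\tau(L)$,
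and suppose that $\delta H_L\le1/2$. We have $e^L\le e^{S_\tau}\le Ke^L$. By
(\ref{lin1}), the vector $DG_\tau(y)v_0$ lies within $e^{S_\tau}/2$ of
$e^{S_\tau}v_\tau$ throughout $B_r$. A chord of $B_r$ parallel to $v_0$ is
therefore mapped to a curve shorter than $1/4$. The part of the chord which is
mapped into a given ball of radius $t<1/4$ has length at most $4te^{-L}$.
Integrating over chords and using (\ref{lin2}), we find that
\begin{equation}\label{good}
G_\tau(B_r)\hbox{ is a $b$-filament, and }|G_\tau(B_r)|\ge J_\tau|B_r|/2,
\end{equation}
where $b=C/\delta$.

\emph{Lower bound.} Lemma~\ref{fil} gives a single filament only a positive
chance of keeping its volume. We therefore make repeated trials, using nested
balls which become filaments at well separated times. Choose $m$ with
$(1-c_b)^m\le\eta$. Then choose $N\ge N_0$ so that
$\langle|W-W_N|\rangle\le\eta/(8m)$ for all $b$-filaments. For
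$1\le j\le2m$ put
\[
L_j=L+j(N+1)\ln K,\qquad \tau_j=\tau(L_j),\qquad
\Omega_j=G_{\tau_j}(B_{\delta e^{-L_j}}).
\]
The steps of $S_n$ are at most $\ln K$, so $\tau_{j+1}\ge\tau_j+N$.

Call $j$ \emph{admissible} if (\ref{good}) holds at level $L_j$. This event
belongs to $\F_{\tau_j}$ and has probability at least $1-\eta$. By Markov's
inequality, at least $m$ indices are admissible, except with probability
$2\eta$. Call an admissible $j$ \emph{successful} if the next $N$ inverse maps
send $\Omega_j$ to a set of volume at least $|\Omega_j|/2$. Given $\F_{\tau_j}$,
this has probability at least $c_b$, and it is decided by time $\tau_{j+1}$. So
the probability of having $m$ admissible indices and no success is at most
$(1-c_b)^m\le\eta$.

Finally, for admissible $j$, the mass $\mu^{(\tau_j)}(\Omega_j)$ differs from the
volume after those $N$ steps by more than $|\Omega_j|/4$ with conditional
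probability at most $\eta/(2m)$. Hence, with probability at least $1-4\eta$,
some $j$ satisfies
\[
\mu(B_{e^{-L}})\ge\mu^{(\tau_j)}(\Omega_j)\ge|\Omega_j|/4\ge
c\,e^{-dL}J_{\tau_j},
\]
where $c$ depends on $\eta$ but not on $L$. As
$\ln J_{\tau_j}=\ln J_{\tau(L)}+O_P(1)$, this completes the proof. \eop

\subsection{Limit laws and mean value}

Let $\mathcal{N}$ be a standard Gaussian variable. For $\bl_1\ge0$ define
\[
\sigma^2=\frac{1}{(d\bl_1+\kappa)^3}\lim_{n\to\infty}\frac1n
{\rm Var}\left(\kappa S_n+\bl_1\ln J_n\right),
\]
which is positive by lemma~\ref{mat}(i).

\begin{theorem}\label{law}
If $\Sigma>0$ and $\bl_1\ge0$, then as $M\to\infty$, in distribution,
\begin{equation}
\frac{\ln(1/\epsilon_M)-\gamma\ln M}{\sigma\sqrt{\ln M}}\to
\left\{\begin{array}{ll}\mathcal{N}&\hbox{if }\bl_1>0,\\
|\mathcal{N}|&\hbox{if }\bl_1=0.\end{array}\right.
\end{equation}
In both cases $\langle\ln\epsilon_M\rangle=-\gamma\ln M+o(\ln M)$.
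\end{theorem}

\pf Let $\bl_1>0$ and $X_n=\kappa S_n+\bl_1\ln J_n$, which has zero drift. Since
$S_{\tau(L)}=L+O(1)$, equation (\ref{mass}) reads
\[
\ln\mu(B_{e^{-L}})=-L/\gamma+X_{\tau(L)}/\bl_1+O_P(1).
\]
Take $L=\gamma\ln M+u\sqrt{\ln M}$. As $\tau(L)/L\to1/\bl_1$,
lemma~\ref{mat}(i) shows that $\ln[M\mu(B_{e^{-L}})]/\sqrt{\ln M}$ tends in
distribution to $(\sigma\mathcal{N}-u)/\gamma$. By (\ref{void}),
$P(\epsilon_M\ge e^{-L})\to P(\sigma\mathcal{N}<u)$.

Now let $\bl_1=0$ and $L=u\sqrt{\ln M}$, with $u>0$. The variance of $S_n$ per
step is asymptotically $\kappa\sigma^2$. So $\kappa\tau(L)/\ln M$ tends in
distribution to the time $T_u$ at which a Wiener process with variance
$\sigma^2$ per unit time first reaches $u$. As $\ln J_n\sim-\kappa n$, equation
(\ref{mass}) gives $\ln[M\mu(B_{e^{-L}})]/\ln M\to1-T_u$. Hence
$P(\epsilon_M\ge e^{-L})\to P(T_u>1)=P(\sigma|\mathcal{N}|<u)$.

For any parameter values, $P(\epsilon_M<r)\le M|B_r|$. This makes
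$\ln\epsilon_M/\ln M$ uniformly integrable, and the last claim follows. \eop

\section{Lacunarity transitions}\label{s4}

\subsection{Persistent voids}

\begin{theorem}\label{pers}
If $\bl_1<0$ or $\lambda_1\le0$, then almost surely the support of $\mu$ has
zero volume and $\epsilon_M$ tends to a positive limit.
\end{theorem}

\pf If $\bl_1<0$, lemma~\ref{lin} provides a random $r>0$ with
$\mu_n(B_r)\le2J_n|B_r|\to0$. So $\mu(B_r)=0$, and the origin is almost surely
outside the support. By translation invariance and Fubini's theorem, this is
equivalent to the support having zero volume. If $\lambda_1\le0$ the support is
finite. For $\lambda_1<0$ this is a theorem of Le Jan \cite{LJ}, and appendix~C
gives a proof which includes $\lambda_1=0$. \eop

In two dimensions $\Sigma=\lambda_1$, so theorems \ref{law} and \ref{pers} cover
every case:
\begin{equation}\label{plane}
\lim_{M\to\infty}\frac{\langle\ln(1/\epsilon_M)\rangle}{\ln M}=
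\left\{\begin{array}{ll}
\bl_1/(\bl_1-\bl_2)&\hbox{if }\lambda_1>0\hbox{ and }\bl_1>0,\\
0&\hbox{otherwise.}\end{array}\right.
\end{equation}
This agrees in form with the strudel model, for which $\bl_2=-\ln2$. There a
strip of width $\epsilon$ has mass about $\epsilon^{\ln2/\bl_1}$, and a square of
side $\epsilon$ has $\epsilon$ times as much.

\subsection{A discontinuous transition}

The exponent (\ref{plane}) vanishes continuously when $\bl_1$ passes through
zero, as found in \cite{CPW}. It jumps if $\lambda_1$ reaches zero while
$\bl_1$ is still positive. We now show that this happens.

Let $\Theta(x_1,x_2)=(x_1+x_2,x_1)$. Its eigenvalues are
$\Lambda=(1+\sqrt5)/2$ and $-1/\Lambda$, and $u=(1,1/\Lambda)$ is the expanding
eigenvector. For $0\le a\le0.99$ put
\[
h(x)=x+\frac{a}{2\pi}\sin(2\pi x_1)\,u,\qquad f_0(x)=\Theta h(x+\phi)+\phi',
\]
with $\phi,\phi'$ independent and uniform. In the eigenbasis of $\Theta$, the
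matrix $Df_0(0)$ is triangular, with diagonal entries
$\Lambda(1+a\cos2\pi\phi_1)$ and $-1/\Lambda$. The exponents are the mean
logarithms of the moduli of the diagonal entries. For the inverse map, the mean
is weighted by $1+a\cos2\pi\phi_1$. With $s=\sqrt{1-a^2}$ this gives
\begin{eqnarray*}
\lambda_1=\max\{\ln[\Lambda(1+s)/2],\,-\ln\Lambda\},\\
\bl_1=\ln\Lambda,\qquad \bl_2=-\ln[\Lambda(1+s)/2]-(1-s).
\end{eqnarray*}
Thus $\lambda_1$ changes sign at $s=\sqrt5-2$, that is at $a\approx0.972$, while
$\bl_1$ stays positive.

Now take $f=f_0\circ k$, with $k$ as in (\ref{noise}). The Lyapunov exponents of
a compactly supported law on invertible $2\times2$ matrices are continuous under
weak convergence of the law together with convergence of its support
\cite{BV}. They are therefore continuous in $(a,\eta)$, including at $\eta=0$.
For each small $\eta>0$, we have $\bl_1>0$ for all $a$, and $\lambda_1$ changes
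sign. At the first zero of $\lambda_1$, the exponent (\ref{plane}) jumps to zero.
As $\eta\to0$, the height of the jump tends to
\[
\frac{\ln\Lambda}{\ln\Lambda+3-\sqrt5}\approx0.386 .
\]
The family $f_0^{-1}\circ k$ shows the continuous transition instead.

\subsection{Failure of the formula below dimension $d-1$}

For $d\ge3$, the sum $\Sigma$ can be negative while $\lambda_1$ is positive. The
measure is then too sparse for a filament to keep its volume.

\begin{theorem}\label{sharp}
If $\Sigma<0<\bl_1$, there is $\gamma'<\gamma$ such that
$P(\epsilon_M\ge M^{-\gamma'})\to1$.
\end{theorem}

\pf \emph{Step 1.} We claim that there is $c>0$ with the following property. For
each small $t$ there is a random set $E_t$, a union of at most $Ct^{1-d+c}$ balls
of radius $t$, such that $\langle1-\mu(E_t)\rangle\le Ct^c$. We adapt the covering
argument of Douady and Oesterl\'e \cite{DO}.

Group the forward maps into blocks of length $\ell$, and put
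$\beta=e^{\ell\lambda_d}<1$. Let $\Gamma$ be the derivative of a block at the
centre of a ball of radius $r\le r_0(\ell)$, with singular values
$\alpha_1\ge\cdots\ge\alpha_d$. The image of the ball lies in a translate of
$\Gamma B_{2r}$. It can therefore be covered by at most
$n(\Gamma)=C\prod_i\max\{1,\alpha_i/\beta\}$ balls of radius $\beta r$, which we
call its children. Since
\[
\ell^{-1}\langle\ln n(\Gamma)\rangle\to\sum_i(\lambda_i-\lambda_d)
=\Sigma+(d-1)|\lambda_d|,
\]
we can fix $\ell$ and $c$ with
$\langle\ln n(\Gamma)\rangle<(d-1-2c)\ln(1/\beta)$.

Cover $\T$ by balls of radius $r_0$ at a time $j$ blocks ago, and form $j$
generations of children. For each final ball, let $\Pi$ be the product of the
numbers $n(\Gamma)$ over its ancestors. The sum of $1/\Pi$ over final balls is at
most $C$. So at most $C\beta^{-j(d-1-c)}$ of them have
$\Pi\le\beta^{-j(d-1-c)}$, and we keep these. Follow a point drawn from
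$\mu^{(j\ell)}$, choosing at each generation the first ball, among the children
of the previous choice, which contains it. Each centre is independent of the
later maps, so the successive $\Gamma$ are independent and identically
distributed. By Hoeffding's inequality, the point ends in a discarded ball with
probability exponentially small in $j$. Taking the least $j$ with
$r_0\beta^j\le t$, and reducing $c$, proves the claim.

\emph{Step 2.} Suppose that a fixed set $\Omega$ is covered by $b/t$ balls of
radius $t$. The law of $\mu(\Omega)$ is unchanged if we translate $\Omega$ by an
independent uniform vector. The translate meets $E_t$ with probability at most
$C(b/t)t^{1-d+c}t^d=Cbt^c$. Its expected mass outside $E_t$ is at most
$Ct^c|\Omega|$. Hence
\begin{equation}\label{loss}
P(\mu(\Omega)>t^{c/2}|\Omega|)\le Cbt^c+Ct^{c/2}.
\end{equation}

\emph{Step 3.} Let $r=\delta e^{-L}$, $\tau=\tau(L)$ and $t=e^{-\zeta L}$. We show
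that $G_\tau(B_r)$ can be covered by $O_P(1/t)$ balls of radius $t$, outside an
event whose probability is small when $\delta$ is small and $L$ is large. Put
$L'=(1-\zeta)L$ and $\tau'=\tau(L')\ge L'/\ln K$. As $\bl_1>\bl_2$, we can fix
$\zeta>0$, independently of $\delta$, so that
$\alpha_2(A_{\tau'})\le t\,\alpha_1(A_{\tau'})$ with probability tending to one.

Apply lemma~\ref{lin} at level $L'$, with $\delta t$ in place of $\delta$. It
shows that $G_{\tau'}(B_r)$ lies in a ball of radius $K\delta H_{L'}t$ about
$G_{\tau'}(0)$. It also lies within $O_P(t^2)$ of an ellipsoid whose longest axis
is $O_P(t)$ and whose other axes are $O_P(t^2)$. It can therefore be cut into
$O_P(1/t)$ pieces of diameter $t^2$. Now apply lemma~\ref{lin} afresh from time
$\tau'$, with initial vector $v_{\tau'}$ and level $L-S_{\tau'}\le\zeta L$. For
small $\delta$, with high probability it applies to the whole of that ball. The
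maps from $\tau'$ to $\tau$ then have a combined Lipschitz constant $O_P(1/t)$
there, so the image of each piece has diameter $O_P(t)$, as required.

By (\ref{mart}), (\ref{loss}) and (\ref{lin2}), with high probability
\[
\mu(B_r)\le2t^{c/2}J_\tau|B_r|=\exp[-(1/\gamma+c\zeta/2)L+o(L)].
\]
As $\delta$ is arbitrary, $P(\mu(B_r)\le r^{1/\gamma+c\zeta/4})\to1$ as $r\to0$.
Choose $\gamma'<\gamma$ with $\gamma'(1/\gamma+c\zeta/4)>1$, and use
(\ref{void}). \eop

\section{Concluding remarks}\label{s5}

Both directions of time enter the description of voids. The backward exponents
fix how much volume an empty ball loses before its pre-image becomes a filament.
The forward exponents decide whether the filament then keeps its volume. In the
strudel model the largest forward exponent is at least $\ln2$, so only the
backward condition can fail.

Some questions remain open. For $d\ge3$ and $\Sigma<0<\min\{\lambda_1,\bl_1\}$,
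we have shown that (\ref{gamma}) is wrong but have not found its replacement.
We have not obtained the exponent at $\Sigma=0$ in those dimensions. Hypothesis
(H2) excludes Gaussian velocity fields, whose gradients are unbounded. Finally,
our limits are taken at fixed parameter values, so they do not establish the
crossover function proposed in \cite{CPW} for $\bl_1$ of order
$(\ln M)^{-1/2}$.

\section*{Appendix A: Proof of lemma \ref{mat}}

A law with a density has Zariski dense support. Its exponents are therefore
distinct, and it is strongly irreducible and contracting \cite{GM}. Le Page's
theorem (\cite{BL}, chapter V) then states that, for small $\theta$,
\begin{equation}\label{LP}
\langle{\rm dist}(A_nu,A_nv)^\theta\rangle\le Ce^{-cn}\,{\rm dist}(u,v)^\theta,
\end{equation}
where ${\rm dist}$ is the sine of the angle. The chain $v_n$ has a unique
stationary law, under which the Lipschitz function
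$\varphi(v)=\langle\ln|a_1v|\rangle$ has mean $\bl_1$ \cite{BL}. By (\ref{LP}),
$\psi(v_0)=\sum_{n\ge0}(\langle\varphi(v_n)\rangle-\bl_1)$ converges and is
H\"older continuous, and it makes $Y_n$ a martingale. For every unit vector $v$,
the pair $(a_1v,\det a_1)$ has a density. So each conditional variance in (i) is
a positive continuous function of $v_n$. Its time average converges, because the
stationary law is unique. The martingale invariance principle now gives (i).

For unit vectors $u,v$, the difference of $\ln|A_nu|$ and $\ln|A_nv|$ is at most
$C\sum_{k\ge0}{\rm dist}(A_ku,A_kv)$ in modulus. The terms of this sum are at most
one. By (\ref{LP}), its mean is at most some $C_0$, uniformly in $u,v$. By the
Markov property, it exceeds $j(2C_0+1)$ with probability at most $2^{-j}$.
Letting $u$ run over a basis, and reducing $\theta$, gives (ii).

If $\bl_1\ge0$, then (i) implies $\sup_nS_n=\infty$ almost surely. As
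$S_n\ge\ln\|A_n\|-\ln R$, the time needed to rise by $b$ is tight, uniformly in
the initial direction. This gives (iii).

\section*{Appendix B: Proof of lemma \ref{pot}}

We use Falconer's potential method \cite{Fal}. Choose $s\in(d-1,d)$ with
$\Sigma+(s-d+1)\lambda_d>0$. For a matrix $\Gamma$ with singular values
$\alpha_i$, put $\Phi(\Gamma)=\alpha_1\cdots\alpha_{d-1}\alpha_d^{s-d+1}$.
Lemma 2.2 of \cite{Fal} states that
$\int_{|w|\le1}|\Gamma w|^{-s}{\rm d}w\le C/\Phi(\Gamma)$.

Start two particles at independent uniform points, and run the maps forward in
blocks of length $\ell+1$. Let $z_j$ be their separation after $j$ blocks. Let
$\Gamma_j$ be the derivative of the last $\ell$ maps of block $j$, along the path
of the first particle. The maps recentred at that particle are independent and
identically distributed. So conditioning on the whole sequence
$\mathcal{G}=(\Gamma_j)$ does not affect the first recentred map of any block.

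Let $w$ be the separation after the first map of block $j+1$. For a small
$\delta=\delta(\ell)$, if $|z_j|\le\delta$ then
$|z_{j+1}|\ge|\Gamma_{j+1}w|/2$. Otherwise $|z_{j+1}|\ge K^{-\ell-1}\delta$. Given
$\mathcal{G}$ and $z_j$, the density of $w$ is at most $K|z_j|^{-d}$ and vanishes
for $|w|>K|z_j|$. Hence $u_j=\langle|z_j|^{-s}|\mathcal{G}\rangle$ obeys
\[
u_{j+1}\le m_{j+1}u_j+C_\ell,\qquad m_j=C_1/\Phi(\Gamma_j),
\]
where $C_1$ does not depend on $\ell$, and $u_0$ is a finite constant. For large
$\ell$ we have $\langle\ln m_j\rangle<0$. Each $u_j$ is then stochastically
dominated by a constant multiple of the convergent series
$1+m_1+m_1m_2+\cdots$, so the $u_j$ are tight.

Put $N=j(\ell+1)$ and $U_N(x)=\int|x-y|^{-s}\mu_N({\rm d}y)$. At the position of the
first particle, $U_N$ has conditional mean $u_j$. So
$\langle\mu_N\{U_N>T\}\rangle\to0$ as $T\to\infty$, uniformly in $j$. Replace the
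kernel by the continuous function $\min\{n,|z|^{-s}\}$, let $j\to\infty$ using weak
convergence and Fatou's lemma, and then let $n\to\infty$. The same bound follows
for $\mu$. Since $|z|^{1-d}\le C|z|^{-s}$ on $\T$, the lemma is proved.

\section*{Appendix C: Finite support when $\lambda_1\le0$}

This is a Lyapunov function argument, of the kind used by Baxendale \cite{Bax}
for stochastic flows. The law $\rho$ of the separation of two independent samples
from $\mu$ is stationary for the chain $z\mapsto z'=f(z)-f(0)$. So is its
restriction to $z\ne0$. Let $\psi$ and $\theta$ be given by lemma~\ref{mat} for the
forward matrices, and put $t(z)=-\ln|z|-\psi(z/|z|)-L$. For small $z$,
\[
t(z')=t(z)+\xi+O(|z|^\theta),
\]
where $\xi$ is bounded, with mean $-\lambda_1\ge0$ and variance bounded below. In
particular $\langle\max(\xi,0)^2\rangle\ge c$.

Let $h(t)=e^{-\theta t}-1+\theta t$ for $t\ge0$, and $h(t)=0$ otherwise. This
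function is convex, non-decreasing and Lipschitz. For $t=t(z)\ge0$ and large $L$,
Taylor's formula gives
\[
\langle h(t(z'))\rangle-h(t)\ge ce^{-\theta t}-Ce^{-\theta(t+L)}>0.
\]
For $t<0$ the left side is non-negative. The increment $h(t(z'))-h(t(z))$ is
bounded, so its stationary mean is zero, as is seen by truncating $h$. Thus
$\rho$ gives no mass to $\{0<|z|<\delta\}$, for some $\delta>0$. Distinct points of
the support of $\mu$ are therefore at least $\delta$ apart, and the support is
finite.

\section*{Appendix D: The strudel model}

In the model of \cite{CPW}, with $0<p,\beta<1$, the vertical coordinate evolves
backwards by $y\mapsto\phi+G(2y)$. Here $\phi$ is uniform, $G$ is continuous with
$G(y+1)=G(y)+1$, and $G$ has slope $(1-p)/\beta$ on $[0,\beta]$ and $p/(1-\beta)$
on $[\beta,1]$. Let $\Delta_n$ be the length of the $n$th iterate of an interval
$I$ on the real line. The limiting mass of $I$ is $\mu(I)=\lim2^{-n}\Delta_n$.
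Each step doubles integer lengths, so
\begin{equation}\label{floor}
2^{-n}\lfloor\Delta_n\rfloor\le\mu(I)\le2^{-n}\lceil\Delta_n\rceil .
\end{equation}
Let $I$ have one end at a uniform random point. The iterates of this point are
independent and uniform modulo one. The logarithm $S_n$ of the derivative there
is a random walk. Write $v\ln2$ and $2D\ln2$ for the mean and variance of its
steps, and define $\tau(L)$ as before.

The mean slope is $2$, so optional stopping gives
$\langle\sum_{n<\tau(L)}e^{S_n}\rangle\le Ce^L$. There are four break points in
each period. An interval of initial length $\delta e^{-L}$ therefore meets one
before time $\tau(L)$ with probability at most $C\delta$. Until it does,
$\Delta_n=\delta e^{S_n-L}$ exactly. If $v<0$, then $P(\tau(L)=\infty)\to1$ as
$L\to\infty$. By (\ref{floor}), some neighbourhood of the point then almost surely
has zero mass, so the voids persist.

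If $v\ge0$, we claim that an interval of length $e^{-L}$ satisfies
\begin{equation}\label{strudel}
\ln\mu(I)=-\tau(L)\ln2+O_P(1).
\end{equation}
The upper bound follows from (\ref{floor}) at time $\tau(L+\ln\delta)$. For the
lower bound, note that the ratio $\Delta_{n+1}/\Delta_n$ is bounded and has
conditional mean $2$. It therefore exceeds $3/2$ with conditional probability at
least $c$. So a length of at least $\delta$ reaches one within $N(\delta)$ steps
with probability at least $c(\delta)$. Now repeat the trials in the proof of
theorem~\ref{ball}. An index is admissible if its subinterval has met no break
point, and successful if the length reaches one within $N$ further steps. By
(\ref{floor}), a success gives $\mu(I)\ge2^{-\tau_j-N}$, which proves
(\ref{strudel}).

Let $\epsilon$ be the width of the empty strip containing the point, when there
are $M$ trajectories. Apply (\ref{strudel}) on both sides of the point, and argue
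as in theorem~\ref{law}. In distribution,
$[\ln(1/\epsilon)-v\ln M]/\sqrt{\ln M}$ tends to $\sqrt{2D}\,\mathcal{N}$ for $v>0$,
and to $\sqrt{2D}\,|\mathcal{N}|$ for $v=0$. In all cases
$\langle\ln\epsilon\rangle=-\max(v,0)\ln M+o(\ln M)$, as predicted in \cite{CPW}.

\end{document}
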